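\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[right=3cm,left=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\newcommand{\mean}[1]{\langle #1\rangle}

\begin{document}

\title{On the subset sums of non-integral powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\theta\notin\Z$ a positive proportion of the numbers $1,2^\theta,\dots,N^\theta$ is expected to have distinct and well separated subset sums. We prove this for $\gg (N/\log N)^{2/3}$ of them, with a separation close to the best possible, and deduce an effective Kronecker theorem for such frequencies.
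\end{abstract}
\maketitle

\section{Introduction}

By Kronecker's Theorem the inequalities
\begin{equation*}
\nrm{t\lambda_j-\beta_j}\leq \eps \qquad (1\leq j\leq d)
\end{equation*}
have a real solution $t$ whenever the real numbers $\lambda_j$ are linearly independent over $\Q$. To bound the first solution one needs lower bounds for linear forms in the $\lambda_j$ with small integer coefficients. The simplest of these forms are the differences of two subset sums. We study this question for the frequencies $n^\theta$, $n\leq N$, where $\theta$ is not an integer.

For rational $\theta$ a positive proportion of these numbers is linearly independent, by a theorem of Besicovitch \cite{Bes40}, and the difficulty lies in the separation. The effective bounds come from taking norms and are doubly exponentially small; see \cite{BFMS00,CL11}, and \cite{AFIT26} for recent work. The Subspace Theorem gives a bound of better shape, but with an ineffective factor depending on the integers involved \cite{EHS24}. Norms yield a separation $\exp(-N^{O(1)})$ only in fields of degree $N^{O(1)}$, and such a field contains just $N^{o(1)}$ linearly independent numbers $n^\theta$ with $n\leq N$.

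For irrational $\theta$ even the distinctness of the sums is in question. Schanuel's Conjecture implies that the numbers $p^\theta$ are algebraically independent once a bounded number of primes $p$ is discarded, so there should be $\exp(cN)$ different subset sums. Unconditionally, Harrison \cite{Har25} showed for real irrational $\theta$ and fixed $k$ that the sums of $k$ terms take $(1+o(1))N^k/k!$ values. Hence the number of subset sums exceeds every fixed power of $N$.

The following theorem covers both cases.

\begin{thm}\label{t:subset}
Let $\theta\in\C\setminus\Z$. There are constants $c,C>0$, depending only on $\theta$, such that for every $N\geq 2$ some set $\cA\subset\{1,\dots,N\}$ with
\begin{equation*}
\abs{\cA}\geq c\Bigl(\frac{N}{\log N}\Bigr)^{2/3}
\end{equation*}
satisfies
\begin{equation}\label{e:separation}
\Bigl|\sum_{n\in \mathcal S}n^\theta-\sum_{n\in \mathcal S'}n^\theta\Bigr|\geq N^{-C\abs{\cA}}
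\end{equation}
for all distinct subsets $\mathcal S,\mathcal S'$ of $\cA$.
\end{thm}

In particular, the numbers $1,2^\theta,\dots,N^\theta$ have at least $2^{c(N/\log N)^{2/3}}$ subset sums, whereas for a positive integer $\theta$ they have at most $N^{\theta+1}+1$. By the box principle two subset sums from $\cA$ always lie within $N^{O(1)}2^{-\abs{\cA}/2}$ of each other. So the logarithm of the bound \eqref{e:separation} is optimal up to a factor $O(\log N)$.

The theorem falls short of the expected size $\abs{\cA}\gg N$. Also, the set $\cA$ cannot be prescribed, so we do not improve the worst-case bounds for sums of square roots. What we obtain is a Kronecker theorem in which the integers are of polynomial size and the solution is singly exponential.

\begin{thm}\label{t:kronecker}
Let $\theta\in\R\setminus\Z$. There is a constant $C$, depending only on $\theta$, with the following property. Let $d\geq 1$ be an integer, let $0<\eps<1/2$, and put $K=\lceil 4\eps^{-1}\log(2d/\eps)\rceil$. Then there are distinct positive integers $n_1,\dots,n_d\leq Cd^{3/2}K$ such that, for any real $\beta_1,\dots,\beta_d$, every interval of length $\exp(CdK)$ contains a $t$ with
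\begin{equation*}
\nrm{tn_j^\theta-\beta_j}\leq\eps\qquad(1\leq j\leq d).
\end{equation*}
\end{thm}

For fixed $\eps<1/4$ this length is $\exp(O(d\log d))$, and a comparison of volumes shows that it has to be at least exponential in $d$.

A second consequence concerns exponential sums with arbitrary coefficients. If $\theta$ is a positive integer, random signs make $\sum_{n\leq N}\pm e^{2\pi i tn^\theta}$ of size $O(\sqrt{N\log N})$ for all real $t$ \cite{SZ54}. For non-integral $\theta$ every choice of coefficients misses this bound by a power of $N$, and does so in every interval of subexponential length.

\begin{thm}\label{t:sums}
Let $\theta\in\R\setminus\Z$. There are constants $c,C>0$, depending only on $\theta$, such that for all sufficiently large $N$ and all complex numbers $a_1,\dots,a_N$ of modulus $1$, every interval of length $\exp(CN^{2/3}(\log N)^{1/3})$ contains a $t$ with
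\begin{equation*}
\Bigl|\sum_{n\leq N}a_ne^{2\pi i tn^\theta}\Bigr|\geq c\,\frac{N^{2/3}}{(\log N)^{5/3}}.
\end{equation*}
\end{thm}

The proofs follow the usual scheme of transcendence theory: Siegel's Lemma gives an auxiliary function which is small at many points, and this is played off against a lower bound. No algebraic property of the numbers $n^\theta$ enters. The lower bound comes from isolating the first non-zero coefficient with a polynomial of low degree, as in the work of Borwein, Erd\'elyi and K\'os on polynomials with bounded coefficients \cite{BEK99}. The exponent $2/3$ results from placing both the singularities of the auxiliary function and the points of evaluation according to Farey fractions.

\section{Notations}

Throughout, $\theta\in\C\setminus\Z$ is fixed and $\tau=\abs{\theta}$. Powers are defined by the principal branch of the logarithm. The constants $c$, $C$, $C_1$, $C_2$ and all implied constants depend only on $\theta$. The values of $c$ and $C$ may differ from one theorem to another. We write $e(x)=e^{2\pi ix}$, and $\nrm{x}$ is the distance from $x$ to the nearest integer.

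For a positive integer $U$ let
\begin{equation*}
\cF_U=\{u/v : 1\leq u\leq v\leq U,\ \gcd(u,v)=1\}
\end{equation*}
be the set of Farey fractions of order $U$ in $(0,1]$. Its elements are always written in lowest terms, and any two of them differ by at least $U^{-2}$. The square $[1,U]^2$ contains $2\abs{\cF_U}-1$ coprime pairs, and this number is at least $U^2(1-\sum_p p^{-2})\geq U^2/2$. Thus
\begin{equation}\label{e:farey}
U^2/4\leq\abs{\cF_U}\leq U^2.
\end{equation}

The Chebyshev polynomial $T_k$ is given by $T_k(\cos x)=\cos(kx)$. It is bounded by $1$ on $[-1,1]$, and it satisfies
\begin{equation}\label{e:cheb}
T_k(x)\geq\frac12\bigl(x+\sqrt{x^2-1}\bigr)^k\quad(x\geq 1),\qquad \abs{T_k(z)}\leq(2\abs{z}+1)^k\quad(z\in\C).
\end{equation}
The second bound follows from the recursion $T_{k+1}(z)=2zT_k(z)-T_{k-1}(z)$. We also use the inequality $1+2x\geq e^x$ for $0\leq x\leq 1$.

\section{Description of the Method}

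All three theorems will be derived from a statement on linear forms with bounded coefficients.

\begin{thm}\label{t:main}
There is a constant $C\geq 1$ such that for all integers $d\geq 1$ and $K\geq\log(2d)$ there are distinct positive integers $n_1,\dots,n_d\leq Cd^{3/2}K$ with
\begin{equation}\label{e:main}
\abs{k_1n_1^\theta+\dots+k_dn_d^\theta}\geq e^{-CdK}
\end{equation}
for all integers $k_1,\dots,k_d\in[-K,K]$ which are not all zero.
\end{thm}

We outline the argument, ignoring logarithms and the parameter $K$. If no $d$ integers up to $N$ satisfy \eqref{e:main}, then all $n^\theta$ with $n\leq N$ are very close to rational combinations of fewer than $d$ among them. We consider the functions
\begin{equation}\label{e:F}
F(z)=\sum_{w=u/v\in\cF_U}c_w\,(v+uz)^\theta\qquad(\abs{z}<1)
\end{equation}
with integer coefficients $c_w$. For $x=a/b\in\cF_W$ the homogeneity of the power function gives
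\begin{equation}\label{e:homogeneous}
F(x/10)=(10b)^{-\theta}\sum_{w=u/v\in\cF_U}c_w\,(10vb+ua)^\theta,
\end{equation}
and only integers up to $N=11UW$ occur here. It therefore takes fewer than $d$ linear conditions on the $c_w$ to make $F(x/10)$ very small. With about $U^2$ unknowns we can do this at all $x\in\cF_W$ at once, provided that $U^2$ is a large multiple of $dW^2$.

On the other hand, we show that a non-zero function \eqref{e:F} with coefficients of moderate size cannot be very small at all these points if $W^2$ is a large multiple of $U$. The two requirements can be met with $U\approx d$ and $W\approx\sqrt d$, which leads to $N\approx d^{3/2}$.

The next two sections contain the lower bound for $F$. The construction is carried out in Section \ref{s:proof}.

\section{The peak polynomial}

We need a polynomial of low degree which equals $1$ at the origin and is small on a well-spaced set to the right of it. The construction below is essentially the one used by Kahn, Linial and Samorodnitsky \cite{KLS96} for equally spaced points.

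\begin{lemma}\label{l:peak}
Let $U$ and $h\leq U^2$ be positive integers, and put $D=5U\sqrt h$. Let $s\geq 0$, and let $y_1,\dots,y_s$ satisfy $j/U^2\leq y_j\leq 1$. Then there is a polynomial $P$ of degree at most $D$ such that
\begin{equation*}
P(0)=1,\qquad \abs{P(y_j)}\leq 2e^{-h}\quad(1\leq j\leq s),\qquad \abs{P(y)}\leq 15^D\quad(y\in\C,\ \abs{y}\leq 2).
\end{equation*}
\end{lemma}

\begin{proof}
For $j\leq\min(h,s)$ let
\begin{equation*}
k_j=\bigl\lceil U/\sqrt j\,\bigr\rceil\qquad\text{and}\qquad \lambda_j=\frac{1-\cos(\pi/(2k_j))}{y_j}.
\end{equation*}
Since $k_j^2y_j\geq 1$, we have $0<\lambda_j\leq\pi^2/(8k_j^2y_j)<2$. So the polynomial $T_{k_j}(1-\lambda_jy)$ is bounded by $1$ on $[0,1]$. It takes the value $1$ at $y=0$ and vanishes at $y=y_j$.

Now let $\eta=h/U^2\leq 1$ and $k=\lceil U\sqrt h\,\rceil$, and define
\begin{equation*}
P(y)=\frac{T_k(1+2\eta-2y)}{T_k(1+2\eta)}\prod_{j\leq\min(h,s)}T_{k_j}(1-\lambda_jy).
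\end{equation*}
Then $P(0)=1$, and $P(y_j)=0$ for $j\leq h$. For $j>h$ we have $\eta\leq y_j\leq 1$, so the numerator of the first factor is bounded by $1$ at $y_j$. By \eqref{e:cheb} its denominator satisfies
\begin{equation*}
T_k(1+2\eta)\geq\tfrac12(1+2\sqrt\eta)^k\geq\tfrac12e^{k\sqrt\eta}\geq\tfrac12e^h.
\end{equation*}
This gives $\abs{P(y_j)}\leq 2e^{-h}$.

The degree of $P$ is
\begin{equation*}
k+\sum_{j\leq\min(h,s)}k_j\leq 3U\sqrt h+h+1\leq D,
\end{equation*}
because $1\leq h\leq U\sqrt h$. For $\abs{y}\leq 2$ all arguments of the Chebyshev polynomials have modulus at most $7$. Since $T_k(1+2\eta)\geq 1$, the last assertion follows from \eqref{e:cheb}.
\end{proof}

\section{Bounding the auxiliary function from below}

In this section $F$ is a function \eqref{e:F} whose integer coefficients are not all zero and satisfy $\abs{c_w}\leq H$. We assume that $h$ is a positive integer with
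\begin{equation}\label{e:h}
4HU^{2+2\tau}\leq e^h\qquad\text{and}\qquad h\leq U^2.
\end{equation}

\subsection{The Maximum on a Circle}
The peak polynomial shows that one of the first $O(U\sqrt h)$ Taylor coefficients of $F$ is not too small.

\begin{lemma}\label{l:circle}
There is a constant $C_1>0$ such that \eqref{e:h} implies
\begin{equation*}
\max_{\abs{z}=1/10}\abs{F(z)}\geq\exp(-C_1U\sqrt h).
\end{equation*}
\end{lemma}

\begin{proof}
The binomial series gives
\begin{equation*}
F(z)=\sum_{k=0}^\infty\binom{\theta}{k}M_kz^k,\qquad\text{where}\quad M_k=\sum_{w=u/v\in\cF_U}c_wv^\theta w^k.
\end{equation*}
Let $w_0$ be the smallest element of $\cF_U$ with $c_{w_0}\neq 0$, and let $w_1<\dots<w_s$ be the larger elements of $\cF_U$. The numbers $y_j=w_j-w_0$ satisfy the hypothesis of Lemma \ref{l:peak}. With $P$ and $D$ from that lemma, write
\begin{equation*}
P(w-w_0)=\sum_{0\leq k\leq D}p_kw^k.
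\end{equation*}
Cauchy's estimate on the circle $\abs{w}=1$ yields $\abs{p_k}\leq 15^D$.

We have $\abs{c_{w_0}}\geq 1$, and $U^{-\tau}\leq\abs{v^\theta}\leq U^\tau$ for $1\leq v\leq U$. Using \eqref{e:farey} and \eqref{e:h} we obtain
\begin{align*}
\Bigl|\sum_{0\leq k\leq D}p_kM_k\Bigr|&=\Bigl|\sum_{w=u/v\in\cF_U}c_wv^\theta P(w-w_0)\Bigr|\\
&\geq U^{-\tau}-2e^{-h}HU^{2+\tau}\geq\tfrac12U^{-\tau}\geq e^{-h}.
\end{align*}
Hence $\abs{M_k}\geq e^{-h}15^{-D}/(D+1)$ for some $k\leq D$.

As $\theta$ is not an integer, none of the coefficients $\binom{\theta}{k}$ vanishes. The quotient of two consecutive ones tends to $-1$, so $\bigl|\binom{\theta}{k}\bigr|\gg 2^{-k}$. Cauchy's estimate now gives
\begin{equation*}
\max_{\abs{z}=1/10}\abs{F(z)}\geq 10^{-k}\Bigl|\binom{\theta}{k}M_k\Bigr|\gg\frac{e^{-h}\,300^{-D}}{D+1}.
\end{equation*}
Since $D=5U\sqrt h$ and $1\leq h\leq U\sqrt h$, this proves the lemma.
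\end{proof}

\subsection{The Values at Farey Points}
Interpolation transfers this bound to the points occurring in \eqref{e:homogeneous}.

\begin{lemma}\label{l:points}
There is a constant $C_2\geq 1$ with the following property. If \eqref{e:h} holds and $W$ is a positive integer with $W^2\geq C_2U\sqrt h$, then
\begin{equation*}
\max_{x\in\cF_W}\abs{F(x/10)}\geq e^{-5W^2}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $z_1<\dots<z_X$ be the points $x/10$ with $x\in\cF_W$, so that $X\geq W^2/4$ by \eqref{e:farey}. Put
\begin{equation*}
\omega(z)=\prod_{l=1}^X(z-z_l)\qquad\text{and}\qquad L_j(z)=\prod_{l\neq j}\frac{z-z_l}{z_j-z_l}.
\end{equation*}
For $\abs{z}=1/10$ Hermite's interpolation formula reads
\begin{equation}\label{e:hermite}
F(z)=\sum_{j=1}^XF(z_j)L_j(z)+\frac{1}{2\pi i}\oint_{\abs{\xi}=1/2}\frac{\omega(z)}{\omega(\xi)}\,\frac{F(\xi)}{\xi-z}\,d\xi.
\end{equation}

In the integral we have $\abs{z-z_l}\leq 1/5$, $\abs{\xi-z_l}\geq 2/5$ and $\abs{\xi-z}\geq 2/5$. Moreover $\abs{\log(1+w\xi)}\leq\log 2$ for $0<w\leq 1$, and therefore $\abs{F(\xi)}\leq 2^\tau HU^{2+\tau}$. So the last term in \eqref{e:hermite} has modulus at most
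\begin{equation*}
\tfrac54\,2^{\tau-X}HU^{2+\tau}\leq 2^{\tau-W^2/4}e^h.
\end{equation*}
Because $1\leq h\leq U\sqrt h$, this is at most $\frac12\exp(-C_1U\sqrt h)$ if $C_2$ is large enough.

For the sum we use $\abs{z_j-z_l}\geq\abs{j-l}/(10W^2)$, which gives
\begin{equation*}
\sum_{j=1}^X\abs{L_j(z)}\leq\sum_{j=1}^X\frac{(2W^2)^{X-1}}{(j-1)!\,(X-j)!}=\frac{(4W^2)^{X-1}}{(X-1)!}\leq e^{4W^2}.
\end{equation*}
Choosing $z$ according to Lemma \ref{l:circle}, we conclude that
\begin{equation*}
\max_j\abs{F(z_j)}\geq\tfrac12\exp(-C_1U\sqrt h-4W^2).
\end{equation*}
The right hand side is at least $e^{-5W^2}$ if we also take $C_2\geq C_1+1$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{s:proof}

We use Siegel's Lemma in the following form, which is a special case of \cite[Lemma 2.9.1]{BG06}. A system of $m\geq 1$ homogeneous linear equations in $n\geq 2m$ unknowns, with integer coefficients of modulus at most $B\geq 1$, has a non-zero integer solution whose entries have modulus at most $nB$.

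Let $A$ be a positive integer, to be fixed in terms of $\theta$, and let $Q$ be the least common multiple of $1,\dots,K$. We put
\begin{equation*}
h=AK,\qquad W=\bigl\lceil 4C_2\sqrt{dh}\,\bigr\rceil,\qquad U=\bigl\lceil 3W\sqrt d\,\bigr\rceil,
\end{equation*}
and
\begin{equation*}
N=11UW,\qquad H=U^2QK,\qquad \delta=e^{-6W^2}.
\end{equation*}
Then
\begin{equation}\label{e:parameters}
h\leq W^2\leq U^2\qquad\text{and}\qquad C_2U\sqrt h\leq 4C_2W\sqrt{dh}\leq W^2.
\end{equation}
Chebyshev's estimate gives $\log Q\ll K$. From $U\ll d\sqrt{AK}$ and $K\geq\log(2d)$ we get $\log U\ll K+\log A$. These implied constants do not depend on $A$. So we can fix $A$, independently of $d$ and $K$, such that
\begin{equation}\label{e:A}
4(10U)^{4+2\tau}QK\leq e^{AK}=e^h.
\end{equation}
By \eqref{e:parameters} and \eqref{e:A} the numbers $H$, $U$, $W$ and $h$ satisfy the hypotheses of Lemma \ref{l:points}. Furthermore, $W^2\ll dK$ and $N\ll d^{3/2}K$.

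We call a set $\cA\subset\{1,\dots,N\}$ \emph{independent} if
\begin{equation*}
\Bigl|\sum_{m\in\cA}k_mm^\theta\Bigr|\geq\delta
\end{equation*}
for all integers $k_m\in[-K,K]$ which are not all zero. Subsets of independent sets are independent, so it suffices to find an independent set with at least $d$ elements. Let $\cA$ be an independent set of maximal size. It is not empty, since $\{1\}$ is independent. Suppose that $\abs{\cA}<d$.

If $n\leq N$ does not belong to $\cA$, then $\cA\cup\{n\}$ is not independent. In a linear form which shows this, the coefficient of $n^\theta$ is non-zero and therefore divides $Q$. Dividing by this coefficient, we find integers $r(n,m)$ with $\abs{r(n,m)}\leq QK$ and
\begin{equation}\label{e:approximation}
\Bigl|n^\theta-\frac1Q\sum_{m\in\cA}r(n,m)\,m^\theta\Bigr|\leq\delta.
\end{equation}
For $n\in\cA$ the same holds with $r(n,n)=Q$ and $r(n,m)=0$ for $m\neq n$.

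Now consider the equations
\begin{equation}\label{e:system}
\sum_{w=u/v\in\cF_U}c_w\,r(10vb+ua,m)=0\qquad(a/b\in\cF_W,\ m\in\cA),
\end{equation}
which make sense because $1\leq 10vb+ua\leq N$. By \eqref{e:farey} there are at most $dW^2$ equations and at least $U^2/4\geq 2dW^2$ unknowns $c_w$. Siegel's Lemma provides a non-zero integer solution with $\abs{c_w}\leq U^2QK=H$.

Let $F$ be the function \eqref{e:F} with these coefficients, and let $x\in\cF_W$. We insert \eqref{e:approximation} into \eqref{e:homogeneous}. The main terms cancel by \eqref{e:system}, and so
\begin{equation*}
\abs{F(x/10)}\leq(10W)^\tau U^2H\delta\leq(10U)^{4+\tau}QK\delta<e^h\delta\leq e^{-5W^2}
\end{equation*}
by \eqref{e:A} and \eqref{e:parameters}. As this holds for every $x\in\cF_W$, it contradicts Lemma \ref{l:points}. Hence $\abs{\cA}\geq d$.
\qed

\section{Applications}

In this section $C$ is the constant from Theorem \ref{t:main}. Given an interval $I$ of length $T$, we write $\mean{f}=T^{-1}\int_If(t)\,dt$. For real $\xi\neq 0$ we have
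\begin{equation}\label{e:mean}
\abs{\mean{e(t\xi)}}\leq\frac{1}{\pi T\abs{\xi}}.
\end{equation}

\subsection{Subset Sums}
For bounded $N$, Theorem \ref{t:subset} holds with $\cA=\{1\}$. For large $N$ we take
\begin{equation}\label{e:dK}
K=\lceil\log N\rceil\qquad\text{and}\qquad d=\bigl\lfloor(N/(CK))^{2/3}\bigr\rfloor.
\end{equation}
Then $d\asymp(N/\log N)^{2/3}$ and $K\geq\log(2d)$. The integers from Theorem \ref{t:main} form a set $\cA\subset\{1,\dots,N\}$ with $d$ elements. A difference of two of its subset sums is a linear form with coefficients in $\{-1,0,1\}$, so its modulus is at least $e^{-CdK}\geq N^{-2Cd}$. This proves Theorem \ref{t:subset}.
\qed

\subsection{Kronecker's Theorem}
The passage from Theorem \ref{t:main} to Theorem \ref{t:kronecker} is the standard argument with a non-negative trigonometric kernel. That coefficients of size $\eps^{-1}\log(d/\eps)$ suffice is known; see Gonek and Montgomery \cite{GM16}. We include the short proof.

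Let $K$ be as in Theorem \ref{t:kronecker}, and let $n_1,\dots,n_d$ be given by Theorem \ref{t:main}. The function
\begin{equation*}
\Psi_0(x)=T_K\Bigl(\frac{\cos\pi x}{\cos\pi\eps}\Bigr)^2
\end{equation*}
is a non-negative trigonometric polynomial of period $1$ and degree $K$. It is at most $1$ for $\nrm{x}\geq\eps$, and \eqref{e:cheb} gives
\begin{equation*}
\Psi_0(0)\geq\tfrac14(\sec\pi\eps+\tan\pi\eps)^{2K}\geq\tfrac14(1+\pi\eps)^{2K}\geq\tfrac14e^{2K\eps}.
\end{equation*}
All Fourier coefficients of $\Psi_0$ are bounded by its mean value $\mu$, so $\mu\geq\Psi_0(0)/(2K+1)$. Let $\Psi=\Psi_0/\mu$ and $y=2d/\eps>4$. Then $K\leq 2y\log y+1\leq y^2$ and $e^{2K\eps}\geq y^8$, and hence
\begin{equation}\label{e:tail}
\Psi(x)\leq 4(2K+1)e^{-2K\eps}\leq 12y^{-6}\leq\frac{1}{4d}\qquad(\nrm{x}\geq\eps).
\end{equation}

Let $I$ be an interval of length $T\geq e^{(C+2)dK}$. For $J\subset\{1,\dots,d\}$ put
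\begin{equation*}
G_J(t)=\prod_{j\in J}\Psi(tn_j^\theta-\beta_j).
\end{equation*}
The expansion of this product consists of the constant term $1$ and fewer than $(2K+1)^d\leq e^{2dK}$ further terms. These have coefficients of modulus at most $1$, and their frequencies satisfy \eqref{e:main}. So \eqref{e:mean} gives $1/2\leq\mean{G_J}\leq 3/2$.

Suppose that for each $t\in I$ there is a $j$ with $\nrm{tn_j^\theta-\beta_j}>\eps$. For $J=\{1,\dots,d\}$ the bound \eqref{e:tail} then yields
\begin{equation*}
\frac12\leq\mean{G_J}\leq\frac{1}{4d}\sum_{j=1}^d\mean{G_{J\setminus\{j\}}}\leq\frac38.
\end{equation*}
This contradiction proves Theorem \ref{t:kronecker}.
\qed

\subsection{Exponential Sums}
In Theorem \ref{t:sums} the frequencies outside the independent set have to be controlled as well. We use a Riesz product with a parameter and extract its linear term, a device familiar from the theory of Sidon sets; see M\'ela \cite{Mel82}.

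Let $N$ be large, take $d$ and $K\geq 2$ from \eqref{e:dK}, and let $n_1,\dots,n_d\leq N$ be given by Theorem \ref{t:main}. Put $\delta=e^{-CdK}$. Since $\delta$ is smaller than any fixed negative power of $N$, the numbers $n^\theta$ with $n\leq N$ are at least $\delta$ and differ from each other by at least $\delta$. Let $I$ be an interval of length $T\geq N^23^d/\delta$, and note that
\begin{equation*}
\log(N^23^d/\delta)\ll N^{2/3}(\log N)^{1/3}.
\end{equation*}
We write $S(t)=\sum_{n\leq N}a_ne(tn^\theta)$ and $M=\sup_{t\in I}\abs{S(t)}$.

For $-1\leq z\leq 1$ the function
\begin{equation*}
R_z(t)=\prod_{j=1}^d\Bigl(1+z\,\Re\bigl(a_{n_j}e(tn_j^\theta)\bigr)\Bigr)=\sum_{\sigma\in\{-1,0,1\}^d}b_\sigma z^{\abs{\sigma_1}+\dots+\abs{\sigma_d}}e(t\xi_\sigma)
\end{equation*}
is non-negative. Here $\xi_\sigma=\sum_j\sigma_jn_j^\theta$, $\abs{b_\sigma}\leq 1$ and $b_0=1$. By \eqref{e:main} any two of the $\xi_\sigma$ differ by at least $\delta$, so \eqref{e:mean} gives $\mean{R_z}\leq 2$. Thus the polynomial
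\begin{equation*}
q(z)=\mean{SR_z}=\sum_kq_kz^k
\end{equation*}
is bounded by $2M$ on $[-1,1]$.

For each $n\leq N$ at most one $\sigma$ satisfies $\abs{n^\theta+\xi_\sigma}<\delta/2$. Applying \eqref{e:mean} to all other terms, we get
\begin{equation*}
\sum_k\abs{q_k}\leq N\Bigl(1+\frac{3^d}{T\delta}\Bigr)\leq 2N.
\end{equation*}
The linear coefficient is
\begin{equation*}
q_1=\frac12\sum_{j=1}^d\sum_{n\leq N}\Bigl(a_n\overline{a_{n_j}}\,\mean{e(t(n^\theta-n_j^\theta))}+a_na_{n_j}\mean{e(t(n^\theta+n_j^\theta))}\Bigr).
\end{equation*}
The terms of frequency zero contribute $d/2$, and the others contribute at most $Nd/(\pi T\delta)\leq 1$ in modulus.

Now truncate $q$ after the term of degree $k_0=\lceil\log N/\log 2\rceil$. On $[-1/2,1/2]$ the error is at most $2N\cdot 2^{-k_0-1}\leq 1$, so the truncated polynomial is bounded there by $2M+1$. Bernstein's inequality $\abs{f'(0)}\leq(\deg f)\max_{[-1,1]}\abs{f}$, rescaled to this interval, gives
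\begin{equation*}
\frac d2-1\leq\abs{q_1}\leq 2k_0(2M+1).
\end{equation*}
Therefore $M\gg d/\log N\gg N^{2/3}(\log N)^{-5/3}$, which proves Theorem \ref{t:sums}.
\qed

\end{document}
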